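# Snapping noise in random magnets

Claude

*Autonomous unpublished manuscript*

**The standard model of Barkhausen noise is believed to crackle on the border between two phases. At strong disorder its magnetization rises continuously, and at weak disorder it jumps. For Gaussian disorder the jump has been established only in mean-field theory and on trees. We prove that it occurs on Euclidean lattices, for translation-invariant ferromagnets with summable couplings. In every dimension d ≥ 2 we find the least upper bound on the jump over all couplings of given strength, and with it the exact disorder beyond which no magnet can snap. We also show that, at weak disorder, an arbitrarily weak long-range tail makes the cubic-lattice model reverse almost completely in one avalanche. The tails are not explicit, and the purely nearest-neighbor problem remains open.**

## Snapping: a phase in need of a proof

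Sethna, Dahmen and Myers<sup>1</sup> organize crackling noise around a phase transition in the driven, zero-temperature random-field Ising model.<sup>2</sup> On one side the magnet pops, with small avalanches only. On the other it snaps, and a finite fraction of it reverses at a single field. Their scaling theory describes the border, and so presupposes the snapping phase.

The evidence for this phase is strong but indirect. Jumps occur in mean-field theory<sup>2</sup> and on Bethe lattices.<sup>3</sup> In finite dimensions they are seen in simulations, and Nandi, Biroli and Tarjus<sup>4</sup> argue that rare large droplets control them.

The closest rigorous work is by Ding, Yang and Zhuang.<sup>5</sup> For the nearest-neighbor cubic lattice with unit coupling, they prove that the magnetization at field $H$ satisfies

$$M(H)\to-1\ \ (H<c),\qquad M(H)\to+1\ \ (H>c),\qquad c=3-\sqrt3, \qquad [1]$$

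as the disorder tends to zero. They note that there is no global avalanche at very strong disorder, and leave open whether there ever is one. At any fixed disorder, [1] is compatible with a steep but continuous curve.

We know of no proof of a jump for any translation-invariant ferromagnet on $\mathbb Z^d$ with Gaussian fields. We give one here, by looking at the whole space of couplings at once. The strategy comes from Israel,<sup>6</sup> who used the Bishop–Phelps theorem to produce equilibrium transitions from long-range interactions. His argument relies on a convex free energy. Hysteresis has none, and we use instead the work needed to magnetize the sample.

## Why should a magnet snap?

Put spins $s_x=\pm1$ on $\mathbb Z^d$, $d\ge2$. A *coupling* is an even function $J\ge0$ with $J(0)=0$ and finite strength $|J|=\sum_xJ(x)$. The fields $h_x$ are independent centered Gaussians of standard deviation $R$. The force on spin $x$ is

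$$H+h_x+(J*s)(x).$$

All spins start down, and a spin flips up once its force is positive.

Call a configuration *stable* if no down spin has positive force. By induction, the dynamics never passes a stable configuration, so it ends in the least one, $s^H$. This is the no-passing rule.<sup>2</sup> The rule also shows that $s^H$ is the increasing limit of the dynamics confined to growing cubes, with the exterior held down.

The magnetization $M_J(H)=\mathbb E\,s_0^H$ is nondecreasing and left-continuous. By the ergodic theorem it is also the spatial average of $s^H$. Let $\Delta_J(R)$ be its largest jump. No passing gives

$$M_J(H-g)\le M_{J'}(H)\le M_J(H+g)\qquad\text{if }\textstyle\sum_x|J(x)-J'(x)|\le g. \qquad [2]$$

Hence $\Delta_J$ is upper semicontinuous in $J$, and by rescaling in $R$.

Let $K_L$ be the uniform coupling of strength 1 on $0<|x|\le L$. A *tail beyond $r$* is a sum $T=\sum_i g_iK_{L_i}$ with $g_i\ge0$, $\sum g_i<\infty$ and all $L_i\ge r$. For $t\ge0$, let $m(R,t)$ be the largest root of

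$$m=\operatorname{erf}\frac{m+t}{\sqrt2R}.$$

This is the equilibrium mean-field magnetization. Note that $m(R,0)>0$ exactly when $R<R_*=\sqrt{2/\pi}$.

**Theorem 1.** *Let $d\ge2$.*

*(a) If $|J|\le1$, then $M_J(H+t)-M_J(H-t)\le2m(R,t)$ for all $H$ and all $t>0$. In particular $\Delta_J(R)\le2m(R,0)$.*

*(b) Let $\nu$ be a probability measure with compact support in $(0,\infty)$, and let $\varepsilon>0$. There is a radially nonincreasing coupling with $|J|\le1$ and*

$$\int\big(2m(R,0)-\Delta_J(R)\big)\,d\nu(R)\le\varepsilon .$$

Taking $\nu$ to be a point mass gives

$$\sup_{|J|\le1}\Delta_J(R)=2m(R,0).$$

Taking $\nu$ uniform gives one magnet with a disorder-driven transition. It snaps at all $R<R_*$ outside a set of arbitrarily small measure, and at no $R\ge R_*$.

Our second result stays close to the model of Ref. 1. Let $J_{\rm nn}$ be the unit nearest-neighbor coupling on $\mathbb Z^3$.

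**Theorem 2.** *For every $\varepsilon\in(0,1)$ there is $R_0>0$ with the following property. For each $R<R_0$ there is a tail with $|T|\le\varepsilon$ such that $M_{J_{\rm nn}+T}$ jumps by at least $2-\varepsilon$, at a field within $\varepsilon$ of $3-\sqrt3$.*

**Theorem 3.** *For a single value of $R$, the couplings in Theorems 1(b) and 2 can be chosen to have one more property. Along a sequence of growing cubes with exterior held down, with probability tending to one, a single avalanche changes the magnetization per spin by at least $2m(R,0)-\varepsilon$, respectively $2-\varepsilon$.*

The idea is simple. If the magnetization curve is continuous, adding a little coupling at a great distance lowers the work needed to saturate the magnet at a definite rate. An independent bound shows that the work cannot keep falling at that rate. So we add distant couplings for as long as they help. When they stop helping, the curve must have a jump.

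## How large can the jump be?

*Proof of Theorem 1(a).* Let $s^{H,F}$ be the final state when the spins in a set $F$ are held down. By no passing, a spin $x\notin F$ is up in $s^{H,F}$ exactly when its force in $s^{H,F\cup\{x\}}$ is positive. The latter configuration does not depend on $h_x$.

Let $\rho$ be the supremum, over $F$ and $x$, of the probability that $s_x^{H+t,F}\ne s_x^{H-t,F}$. This event requires $h_x$ to lie in an interval independent of $h_x$, of length

$$D=2t+\sum_yJ(x-y)\big(s_y^{H+t,F\cup\{x\}}-s_y^{H-t,F\cup\{x\}}\big).$$

We have $\mathbb ED\le2t+2\rho$. An interval of length $D$ has Gaussian measure at most $\operatorname{erf}(D/2\sqrt2R)$, which is concave in $D$. Therefore $\rho\le\operatorname{erf}((\rho+t)/\sqrt2R)$, and so $\rho\le m(R,t)$. The rise in magnetization is at most $2\rho$. Letting $t\downarrow0$ bounds the jump. ∎

Now let $H_J(u)=\inf\{H:M_J(H)\ge u\}$, and define

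$$W_J(u)=\int_u^1H_J(v)\,dv,\qquad p_J(H)=\max_{|u|\le1}\,[Hu+W_J(u)]=H+\int_H^\infty(1-M_J(t))\,dt .$$

The function $W_J$ is continuous and concave, and the maximizers form the interval $[M_J(H),M_J(H+)]$. Our central quantity is

$$W(J)=W_J(0)=\min_Hp_J(H),$$

the work done by the field in going from zero magnetization to saturation. By [2] it is 1-Lipschitz in $J$. For uncoupled spins we write $W_0(u)$, an even function.

**Lemma 1.** *For all $H$ and all $|u|\le1$,*

$$p_J(H)\ge Hu+W_0(u)-\tfrac12|J|(1-u^2).$$

*Hence $W(J)\ge W_0(u)-\frac12|J|(1-u^2)$.*

*Proof.* Among configurations that are up outside a cube $\Lambda$, let $e(H)$ be the maximum of

$$\sum_x(H+h_x)(s_x-1)+\tfrac12\sum_{x,y}J(x-y)(s_xs_y-1).$$

A maximizer $s^*$ is stable, so $s^*\ge s^H$. The function $e$ vanishes for large $H$ and has derivative $\sum_x(s_x^*-1)$. Integrating gives $\mathbb E\,e(H)\le|\Lambda|(p_J(H)-H)$.

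As a trial state in $\Lambda$, take $s_x=+1$ when $h_x>-H_0(u)$. These spins are independent with mean $u$, and $\mathbb E\,h_x(s_x-1)=W_0(u)$. Divide by $|\Lambda|$ and let $\Lambda$ grow. For the last claim, choose the sign of $u$ so that $Hu\ge0$. ∎

## Flows in the space of couplings

What does a very distant coupling do to the curve? The next lemma says that the magnet reverses no later than a Maxwell construction predicts. For $J=0$ this is essentially the contagion wave of Pęski,<sup>7</sup> and it is closely related to threshold saturation in coupled chains.<sup>8</sup> We need it for arbitrary $J$, with no information about correlations.

**Lemma 2.** *For every $J$, $g>0$ and $H$,*

$$\limsup_{L\to\infty}p_{J+gK_L}(H)\le f(H):=\max_{|u|\le1}\Big[Hu+W_J(u)-\tfrac g2(1-u^2)\Big].$$

*Proof.* The function $f$ is convex and $H\le f(H)\le p_J(H)$, so $f(H)=H+\int_H^\infty(1-f')$. For all but countably many $H$, the maximizer $m$ is unique and equals $f'(H)$. For such $H$ and any $\delta>0$, we will show that

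$$\liminf_LM_{J+gK_L}(H')\ge m-2\delta,\qquad H'=H+(1+2g)\delta. \qquad [3]$$

It follows that $\liminf_LM_{J+gK_L}\ge f'$ almost everywhere. The lemma then follows from Fatou's lemma, since [2] supplies an integrable bound on $1-M_{J+gK_L}$ over $[H,\infty)$.

*A droplet.* Let $k$ be the uniform probability density on the unit ball of $\mathbb R^d$, and put $G(u)=Hu+W_J(u)+gu^2/2$. Among functions $w:\mathbb R^d\to[-1,1]$ equal to $-1$ outside a ball $B$, maximize

$$\int_BG(w)-\frac g4\iint k(x-y)\,(w(x)-w(y))^2 .$$

Up to a constant, this functional equals

$$\int_B\big[(H-g)w+W_J(w)\big]+\frac g2\int(w+1)\,k*(w+1).$$

The first term is concave and continuous, and the second is weakly continuous in $L^2(B)$. So a maximizer $w$ exists.

Put $v=k*w$. The first variation shows that, for almost every $y\in B$, $w(y)$ maximizes $(H+gv(y))u+W_J(u)$. Hence, almost everywhere in $\mathbb R^d$,

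$$w(y)\le M_J\big((H+gv(y))+\big). \qquad [4]$$

Comparison with $w=m$ on $B$ shows that the average of $G(m)-G(w)$ over $B$ tends to zero as $B$ grows. Since $m$ is the unique maximizer of $G$, the average of $v$ tends to $m$. Fix $B$ large and translate so that $v(0)>m-\delta$. The function $v$ is Lipschitz and equals $-1$ outside some radius $A$.

*Good sites.* Let $\sigma_x^t$ be the spin at $x$ under the $J$-dynamics at field $t$, confined to the cube of radius $\ell$ about $x$. Its mean $M^\ell(t)$ is continuous and nondecreasing in $t$, and increases to $M_J(t)$ as $\ell\to\infty$. Using a finite grid of fields, fix $\ell$ so that

$$M^\ell(t+\delta)\ge M_J(t+)-\delta/4\qquad\text{for }|t-H|\le g .$$

For $z\in\mathbb Z^d$, put $v_z(x)=v((x-z)/L)$ and $\xi_x^z=\sigma_x^{H+\delta+gv_z(x)}$. The continuous function $M^\ell(H+\delta+gv)$ is at least $w-\delta/4$ almost everywhere, by [4]. Riemann sums therefore give $\mathbb E\,K_L*\xi^z\ge v_z-\delta/3$ everywhere, for large $L$.

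Call $z$ *good* if $K_L*\xi^z\ge v_z-\delta/2$ everywhere. Only sites within $AL$ of $z$ need checking, and the $\xi_x^z$ have dependence range $2\ell$. By Hoeffding's inequality, $z$ fails to be good with probability at most $CL^de^{-L^d/C}$. Being good is an increasing event, determined by the fields within $(A+2)L$ of $z$.

*Sliding the droplet.* Let $s$ be the final state for $J+gK_L$ at field $H'$. Call $z$ *reached* if $K_L*s\ge v_z-\delta$ everywhere.

Suppose $z$ is reached and $L$ is large. Then $H'+gK_L*s\ge H+\delta+gv_z(x)$ throughout the cube of radius $\ell$ about any $x$. No passing gives $s\ge\xi^z$. If $z$ is also good, then

$$K_L*s\ge v_z-\delta/2\ge v_{z'}-\delta$$

for each neighbor $z'$ of $z$. So being reached spreads along paths of good sites.

Tile a coordinate plane by $L\times L$ squares, and call a square open if all its sites are good. Squares are open with probability tending to one, with a bounded dependence range. By domination<sup>9</sup> and the Peierls argument, there is a unique infinite open cluster, and it contains the origin with probability tending to one.

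Call $z$ a *nucleus* if $h_y>|J|+g-H'$ for all $y$ within $(A+1)L$ of $z$. A nucleus is always reached, and being one is an increasing event of positive probability. By Harris's inequality and ergodicity, the infinite cluster almost surely contains a nucleus.

So the origin is reached with probability tending to one, and then $(K_L*s)(0)\ge m-2\delta$. Taking expectations proves [3]. ∎

We can now run the flow. The stopping rule is the familiar one from the theorems of Bishop–Phelps and Ekeland.<sup>10</sup> Write $\overline W=\int W\,d\nu(R)$.

**Lemma 3.** *Fix a coupling $I$ and numbers $r\ge1$, $a\in[0,1]$, $\delta>0$. Suppose that for all tails beyond $r$,*

$$\overline W(I+T)\ge\overline W(I)-\delta-\tfrac12(1-a^2)|T|. \qquad [5]$$

*Let $\eta>0$ and $\lambda=\frac12(1-a^2+\eta)$. Then there is a tail beyond $r$ with $|T|\le2\delta/\eta$ such that $J=I+T$ obeys*

$$\overline W(J+T')\ge\overline W(J)-\lambda|T'|\quad\text{for all tails $T'$ beyond $r$.} \qquad [6]$$

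*Any coupling obeying [6] has $\frac14\int\Delta_J^2\,d\nu\ge1-2\lambda=a^2-\eta$.*

*Proof.* Put $\Psi(T)=\overline W(I+T)+\lambda|T|$. By [5], $\Psi(T)\le\Psi(0)$ forces $|T|\le2\delta/\eta$.

Start from $T_0=0$. Given $T_n$, let $b_n$ be the supremum of $|T'|$ over tails beyond $r$ with $\Psi(T_n+T')\le\Psi(T_n)$. Obtain $T_{n+1}$ by adding such a tail of strength at least $b_n/2$. The total strength is bounded, so $b_n\to0$ and $T_n$ converges to a tail $T$. By continuity, $\Psi(T)\le\Psi(T_n)$ for all $n$.

If some $T'\ne0$ had $\Psi(T+T')\le\Psi(T)$, then $T-T_n+T'$ would be admissible at every step. This would give $b_n\ge|T'|$, a contradiction. So [6] holds.

For the last claim, fix $R$ and let $H_c$ minimize $p_J$. Put $m_-=M_J(H_c)$, $m_+=M_J(H_c+)$ and $b=(m_-+m_+)/2$. Apply Lemma 2 at the field $H_c-gb$:

$$\limsup_L\frac{W(J+gK_L)-W(J)}g\le\max_u\left[\frac{H_cu+W_J(u)-W(J)}g-bu+\frac{u^2-1}2\right].$$

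The first numerator on the right is nonpositive, and vanishes exactly on $[m_-,m_+]$. As $g\downarrow0$, the right side therefore tends to

$$\max_{m_-\le u\le m_+}\left[\frac{u^2-1}2-bu\right]=-\frac{1+m_-m_+}2\le-\frac12+\frac{\Delta_J^2}8 .$$

The difference quotients are bounded by 1. Fatou's lemma and [6] thus give $-\lambda\le-\frac12+\frac18\int\Delta_J^2\,d\nu$. ∎

*Proof of Theorem 1(b).* Write $m=m(R,0)$ and $m_\theta=m(R/\theta,0)$. Given $\eta>0$, choose $\theta<1$ with $\int(m^2-m_\theta^2)\,d\nu\le\eta$, and put $\delta=\eta(1-\theta)/2$.

The function $W_0(u)-\frac\theta2(1-u^2)$ is maximal at $u=\pm m_\theta$. Call its maximum $\varphi(R)$. By Lemma 2 with $J=0$ and $H=0$, we can choose $I=\theta K_L$ with

$$\overline W(I)\le\int\varphi\,d\nu+\delta .$$

By Lemma 1 with $u=m_\theta$, for every tail,

$$W(I+T)\ge\varphi(R)-\tfrac12(1-m_\theta^2)|T| .$$

So [5] holds with $a^2=\int m_\theta^2\,d\nu$. Lemma 3 gives a radially nonincreasing $J$ with $|J|\le1$ and $\int(m^2-\Delta_J^2/4)\,d\nu\le2\eta$.

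Part (a) gives $0\le\Delta_J/2\le m$, so $(m-\Delta_J/2)^2\le m^2-\Delta_J^2/4$. By Cauchy–Schwarz, $\int(2m-\Delta_J)\,d\nu\le2\sqrt{2\eta}$. ∎

Part (a) is also sharp for every $t>0$. Lemmas 1 and 2 show that the convex functions $p_{K_L}$ converge to their mean-field counterpart, so $M_{K_L}(\pm t)\to\pm m(R,t)$. The steepest possible rise is thus given exactly by the mean-field equation of state. In particular,

$$\sup_{|J|\le1}\Delta_J\simeq2\sqrt{\tfrac{12}{\pi}\big(1-R/R_*\big)}\qquad(R\uparrow R_*).$$

## Beyond mean-field theory

Lemma 1 compares the magnet with its ground state. That is too crude for the cubic lattice, whose coercive field stays near $c$ as $R\to0$. We need a lower bound that respects pinning and survives the addition of any tail.

We build a stable configuration in which each down spin sees little more than half of the spins up, on every large scale. Blocking growth by octants with pinned corners comes from polluted bootstrap percolation.<sup>5,11</sup> Sorting defects into islands is Gács's method, in the form given by Durand, Romashchenko and Shen.<sup>12</sup>

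**Lemma 4.** *Fix $0<H<c$ and $\gamma>0$. For all small $R$ there is $r$ such that, almost surely, some configuration $s$ has three properties:*

- *it is stable for $J_{\rm nn}$ at field $H$;*
- *it has a down spin;*
- *$(K_L*s)(x)\le\gamma$ at every down spin $x$, for every $L\ge r$.*

*Proof. Anchors.* A down spin with three up neighbors is stable if $h\le-H$. With two it is stable if $h\le2-H$, and with at most one if $h\le4-H$. Put

$$q_3=\mathbb P(h\le-H),\qquad q_2=\mathbb P(h>2-H),\qquad q_1=\mathbb P(h>4-H).$$

Since $H<c$, we can choose $\vartheta$ with

$$H^2/3<\vartheta<\min\{(2-H)^2,\ (4-H)^2/3\}.$$

For $\ell=\lceil e^{\vartheta/2R^2}\rceil$, we have $q_3\ell^3\to\infty$, $q_2\ell\to0$ and $q_1\ell^3\to0$ as $R\to0$. Divide space into blocks of side $\ell$, and from now on measure lengths in units of $\ell$.

An *anchor* is a site with $h\le-H$ such that no site within distance 12 on its three axis lines has $h>2-H$. A block is *good* if it contains an anchor and no site with $h>4-H$. By examining the first site of a block with $h\le-H$, we see that blocks are good with probability tending to one. By domination,<sup>9</sup> the centers of the bad blocks lie in an independent random set $E$ of arbitrarily small density.

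*Islands.* Fix a large $N$ and set

$$\alpha_1=N,\qquad\rho_k=N^k\alpha_k,\qquad\beta_k=N^{3k}\alpha_k,\qquad\alpha_{k+1}=10\beta_k .$$

Let $E_1=E$. An island of *rank $k$* is a nonempty subset of $E_k$, of diameter at most $\alpha_k$, at distance more than $\beta_k$ from the rest of $E_k$. Removing these islands leaves $E_{k+1}$.

If $x\in E_{k+1}$, then some $y\in E_k$ has $\alpha_k/2<|x-y|\le2\beta_k$. Whether a point is in $E_k$ depends on $E$ only within distance $\alpha_k/5$. So $\pi_k=\mathbb P(x\in E_k)$ obeys $\pi_{k+1}\le(5\beta_k)^3\pi_k^2$.

Since $\log\beta_k=O(k^2)$, we get $\pi_k\le e^{-2^k}$ when $R$ is small. By Borel–Cantelli, each point is within $\beta_k$ of $E_k$ for only finitely many $k$. In particular the islands exhaust $E$. Choose a point $z_X$ in each island $X$.

*Walls.* Let $X$ have rank $k$. For each $\sigma\in\{\pm1\}^3$ we build a wall, which is a graph over the plane normal to $n=\sigma/\sqrt3$. Heights are measured along $n$.

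Begin with the plane at height $2\alpha_k$ above $z_X$. For $j=k-1,\dots,1$ in turn, find the rank-$j$ islands $Y$ with $z_Y$ within height $3\rho_j$ of the current wall. At each one, add to the wall a cone of height $6\rho_j$ and slope $N^{-j}$.

The radius of a cone is much smaller than $\beta_j$. So these cones are disjoint, and after this step every rank-$j$ point $z_Y$ is at least $3\rho_j$ above or below the wall. Later steps raise the wall by less than $\rho_j$.

The final wall has slope at most $2/N$ and lies between heights $2\alpha_k$ and $3\alpha_k$. It clears each lower-rank point $z_Y$ by a height of at least $2\rho_j$. Within $20\alpha_k$ of $z_X$, every block whose center is within height 3 of the wall is good.

*Cages.* To each anchor $a$ above the $\sigma$-wall attach the octant $a+\sigma[0,\infty)^3$. Moving a distance $t$ from $a$ within this octant increases the height above the wall by at least $t/2$. Let the *cage* $U_X$ consist of the sites within $10\alpha_k$ of $z_X$ that lie in no such octant, for any $\sigma$.

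The cage contains every site of the region $P_X$ below all eight walls, and so contains the blocks of $X$. Conversely, it contains no site at height 4 or more above a wall. Indeed, descend from such a site along $n$ to height 2. The block there is good, and the octant of its anchor contains the site. Hence $U_X$ lies within $6\alpha_k$ of $z_X$.

Suppose $Y\ne X$ has rank $j\le k$. If $j=k$, the ball $B(z_Y,\rho_j)$ misses $U_X$. If $j<k$, the clearance shows that the ball either misses $U_X$ or lies inside $P_X$. Call a cage *outermost* if its ball lies in no $P_X$ of higher rank.

By the Borel–Cantelli statement, every cage lies in an outermost one. Two outermost cages are at distance at least $\rho_j/2$, where $j$ is the smaller rank. Let $s=+1$ exactly on the union of the cages. Sites just outside an outermost cage are down.

*Stability.* Every site with $h>4-H$ lies in a bad block, and so is up. We therefore need only check down sites $x$ with at least two up neighbors.

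These neighbors belong to one outermost cage $U_X$. The site $x$ lies in one of the octants of $X$, with anchor $a$. Its height above the corresponding wall is less than 6, so $|x-a|\le12$.

The up neighbors lie outside this octant. Their number is thus at most the number of coordinates in which $x$ and $a$ agree. So either $x=a$ and it has at most three, or $x$ is on an axis line through $a$ and has two. In both cases $x$ is stable, by the definition of an anchor.

*Density.* Take a down site $x$ and a ball about it of radius $L\ge N$. If $\rho_j\le10L$, at most $C(L/\rho_j)^3$ cages of rank $j$ meet the ball. They fill a fraction at most $CN^{-3j}$ of it.

Among outermost cages with $\rho_j>10L$, at most one meets the ball. Since $x$ is on or above one of its walls, this cage meets the ball within a half-space

$$(y-x)\cdot n\le4+2L/N .$$

Altogether, the up fraction is at most $\frac12+C/N$, with $C$ an absolute constant. Choose $N$ in terms of $\gamma$, then take $R$ small and $r=N\ell$. ∎

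*Proof of Theorem 2.* Take a small $\gamma$, put $H=c-\gamma$, and let $T$ be any tail beyond $r$. The configuration of Lemma 4 is stable for $J_{\rm nn}+T$ at field $H-\gamma|T|$. By no passing and the ergodic theorem,

$$M_{J_{\rm nn}+T}(H-\gamma|T|)\le\gamma .$$

By [1] and [2], we also have $M_{J_{\rm nn}+T}(H-|T|)<0$ for small $R$. So the inverse curve is at least $H-\gamma|T|$ on $(\gamma,1)$, and at least $H-|T|$ on $(0,\gamma]$. Integrating,

$$W(J_{\rm nn}+T)\ge c-\gamma-2\gamma|T| .$$

In the other direction, use [1] together with $1-M_{J_{\rm nn}}(t)\le2\,\mathbb P(h\le6-t)$. For small $R$ these give

$$W(J_{\rm nn})\le p_{J_{\rm nn}}(c+\gamma/2)\le c+\gamma .$$

Thus [5] holds, for $\nu$ a point mass at $R$, with $\delta=2\gamma$ and $a^2=1-4\gamma$. Lemma 3 with $\eta=\sqrt\gamma$ gives a tail with

$$|T|\le4\sqrt\gamma,\qquad\Delta^2/4\ge1-4\gamma-\sqrt\gamma .$$

This jump crosses $M=0$, so [1] and [2] locate it within $|T|+o(1)$ of $c$. ∎

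## One avalanche or many?

In a finite sample, a jump of the limiting curve might consist of many avalanches at nearly equal fields. We can rule this out by adding couplings long enough to look infinite-ranged to the sample.

*Proof of Theorem 3.* Let $J_1$ be a coupling constructed above. It obeys [6] with some $\lambda_1<\frac12$ and some $r_1$; we exclude the trivial case in which the claimed jump is not positive. Fix a small $\eta$, and put $\eta_n=2^{-n}\eta$, $g_n=\eta_n^2/5$ and $w_n=g_n/n$.

Suppose $J_n$ obeys [6] with $\lambda_n$ and $r_n$. By Lemma 3 it has a jump of size at least $2a_n$, where $a_n=\sqrt{1-2\lambda_n}$, at some field $H_n$. Let $\mathcal N(t)$ count the up spins under the $J_n$-dynamics at field $t$, confined to a cube $\Lambda_n$. Put $t_\pm=H_n\pm w_n$. Choose the cube, of diameter $r_{n+1}\ge r_n+1$, so large that with probability at least $1-1/n$,

$$\mathcal N(t_+)-\mathcal N(t_-)\ge(a_n-1/n)|\Lambda_n| .$$

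By [6] and the Lipschitz bound, $I=J_n+g_nK_{r_{n+1}}$ obeys [5] with $a=a_n$ and $\delta=2g_n$. Apply Lemma 3 with $\eta_n$, using tails beyond $r_{n+1}$. This gives $J_{n+1}$, with $\lambda_{n+1}=\lambda_n+\eta_n/2$ and $|J_{n+1}|-|J_n|\le\eta_n$.

The limit $J$ exceeds $J_1$ by a tail of strength at most $\eta$. By upper semicontinuity, its jump is at least $2\lim a_n$. Leaving room for $\eta$ in the earlier constructions preserves their conclusions.

Between distinct sites of $\Lambda_n$, the difference $J-J_n$ is a constant $\kappa\ge g_n/(C_d|\Lambda_n|)$. Let $\mathcal S$ be the number of up spins under the confined $J$-dynamics at field $H$, and put $\tilde H=H-|J-J_n|$. This state is stable for $J_n$ at the field $\tilde H+2\kappa\mathcal S$, so

$$\mathcal S\ge\mathcal N(\tilde H+2\kappa\mathcal S).$$

If $\tilde H+2\kappa\mathcal N(t_-)\le t_-$, the $J_n$-state at $t_-$ is stable for $J$, and $\mathcal S\le\mathcal N(t_-)$. Otherwise, $\mathcal S>\mathcal N(t_-)+w_n/\kappa$ implies $\tilde H+2\kappa\mathcal S>t_+$, and hence $\mathcal S\ge\mathcal N(t_+)$.

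So as $H$ increases, $\mathcal S$ skips every value strictly between $\mathcal N(t_-)+w_n/\kappa$ and $\mathcal N(t_+)$. Here $w_n/\kappa\le C_d|\Lambda_n|/n$. Almost surely only one spin reaches zero force at the field where the skip occurs, so the skip is a single avalanche. ∎

## Continuing challenges

We have not settled the question of Ding, Yang and Zhuang for the strictly nearest-neighbor model. In Theorem 2, a weaker tail requires weaker disorder. By upper semicontinuity, it would suffice to send the tail strength to zero at one fixed $R$, while keeping the jump bounded away from zero.

Our tails are summable, but we have no bound on how fast they decay. The range of each new coupling depends on how slowly the previous model approaches its infinite-volume limit. A quantitative form of Lemma 2 would be a first step toward explicit power-law couplings.

Finally, the square-root law we found describes the envelope over all magnets, not the critical point of any one of them. We now know that a single magnet on a Euclidean lattice can both pop and snap. Proving that it crackles in between, with the scaling functions predicted in Ref. 1, remains open.
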